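\documentclass[10pt]{amsart}
\usepackage{enumerate,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Additive Functions in All Short Intervals and Three Conjectures of Erd\H{o}s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a real additive function that is not a constant multiple of the logarithm. We show that $g(n)<g(n-1)$ for a positive proportion of the integers in \emph{every} interval $(x,x+x^{\theta}]$, provided that $\theta>2/3$ and $x$ is large. The proportion has the optimal order of dependence on $g$. For $1/2<\theta\le 2/3$ we find at least $x^{4\theta-2-o(1)}$ such integers. Thus Erd\H{o}s' conjecture on almost everywhere monotone additive functions, recently settled for long intervals, holds locally.

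We also show that if $g(n)-g(n-1)\ge -K-o(1)$ for almost all $n$ in an arbitrarily sparse sequence of intervals $(x,x+x^\theta]$ with $\theta>2/3$, then $g$ is everywhere within $K$ of a multiple of the logarithm. This localizes theorems of Wirsing and of Hildebrand. Both results follow from an inequality for a single interval that is uniform over all additive functions.
\end{abstract}
\maketitle

\section{Introduction}
A function $g:\mb N\to\mb R$ is \emph{additive} if $g(mn)=g(m)+g(n)$ for coprime $m$ and $n$. Consecutive integers have unrelated factorizations, so one expects the gaps $g(n)-g(n-1)$ to be erratic unless $g$ is close to a logarithm. In 1946, Erd\H{o}s \cite{Erd} made three conjectures to this effect:
\begin{enumerate}[(a)]
\item if $g(n)\ge g(n-1)$ on a set of density $1$, then $g=\lambda\log$ for some $\lambda\in\mb R$;
\item if $g(n)-g(n-1)\to0$ along a set of density $1$, then $g=\lambda\log$;
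\item if $g(n)-g(n-1)$ is bounded on one side, then $g=\lambda\log+O(1)$.
\end{enumerate}
Wirsing \cite{Wir} proved (c), and Hildebrand \cite{Hil} proved (b). Mangerel \cite{Man} made partial progress on (a) with an additive analogue of the Matom\"aki--Radziwi\l\l{} theorem. An AI-assisted proof of (a) that builds on his theorem appeared recently. We know it through the account in \cite{Man2}, where the method is developed further to treat local extrema.

These theorems all assume information about the gaps on long intervals. We show here that the gaps in a \emph{short} interval $(x,x+x^\theta]$ suffice, wherever that interval lies.

\subsection{Erd\H{o}s' monotonicity problem in short intervals}
Write $g_\lambda:=g-\lambda\log$ and $\mc B:=\{n\ge 2: g(n)<g(n-1)\}$. We measure the distance from $g$ to the logarithms by
$$
\Delta(g):=\min\Big\{1,\ \inf_{\lambda\in\mb R}\sum_{p^k:\ g_\lambda(p^k)\neq0}\frac1{p^k}\Big\}.
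$$
The sum is at least $1/2$ unless $\lambda=g(2)/\log2$. Hence $\Delta(g)=0$ only when $g$ is a multiple of the logarithm. Throughout the paper, $x$ and $h$ are positive integers.

\begin{thm}\label{thm:mono}
For each $\delta>0$ there is $c_\delta>0$ with the following property. Let $g:\mb N\to\mb R$ be additive. If $x\ge x_0(g,\delta)$ and $x^{1/2+\delta}\le h\le x$, then
$$
|\mc B\cap(x,x+h]|\ge c_\delta\,\Delta(g)\min\Big\{h,\frac{h^4}{x^{2+\delta}}\Big\}.
$$
In particular, $|\mc B\cap(x,x+h]|\ge c_\delta\Delta(g)h$ when $h\ge x^{2/3+\delta}$.
\end{thm}

The case $h=x$ already contains (a). The closest earlier results on short intervals that we know of are the following. Iv\'anyi and K\'atai \cite{IvKa} showed that a \emph{completely} additive function that is monotone \emph{without exception} on infinitely many intervals $[x,x+(2+\e)\sqrt x]$ is a multiple of the logarithm. Wang \cite{Wang} obtained a positive proportion, for $h=x^\theta$ with $\theta>3/5$, for each ordering of the largest prime factors of consecutive integers. This corresponds to the single function $g(n)=\sum_{p|n}2^p$.

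\begin{rem}
The linear dependence on $\Delta(g)$ is optimal. If $\lambda\ge0$ and $n\in\mc B$, then $n$ or $n-1$ is divisible by some $p^k$ with $g_\lambda(p^k)\ne0$. So $|\mc B\cap[1,x]|\le2\Delta(g)x$ whenever $g(2)\ge0$. We do not know whether a positive proportion persists for $h=x^\theta$ with $\theta\le2/3$.
\end{rem}

\subsection{One-sided bounds for gaps}
Our second theorem contains short interval forms of all three conjectures.

\begin{thm}\label{thm:gaps}
Let $\theta>2/3$ and $K\ge0$, and let $g:\mb N\to\mb R$ be additive. Let $x_j\to\infty$ and $x_j^\theta\le h_j\le x_j$. Suppose that for every $K'>K$,
$$
|\{x_j<n\le x_j+h_j:\ g(n)-g(n-1)<-K'\}|=o(h_j).
$$
Then there is $\lambda\in\mb R$ such that $|g(n)-\lambda\log n|\le K$ for all $n\in\mb N$.
\end{thm}

The function $g(n)=K1_{2|n}$ shows that the bound $K$ is sharp. For the size of the bounded term in (c) itself, see Ruzsa \cite{RuzB}.

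\subsection{A uniform inequality}
Both theorems rest on the next result, in which $g$ may depend on $x$.

\begin{thm}\label{thm:main}
For each $\delta>0$ there are $c,C>0$ with the following property. Let $x\ge C$ and $x^{1/2+\delta}\le h\le x$, and put $h^*:=\min\{h,h^4x^{-2-\delta}\}$. Let $g:\mb N\to\mb R$ be additive, let $\beta>0$, and suppose that
$$
\e:=\frac1{h^*}\sum_{n\in\mc B\cap(x,x+h]}\min\Big\{1,\frac{g(n-1)-g(n)}\beta\Big\}\le c.
$$
Then there is $\lambda\in\mb R$ such that, with $\gamma:=\beta+|\lambda|x^{-1/4}$,
\begin{equation}\label{eq:main}
\sum_{p\le x}\frac1p\min\Big\{1,\frac{g_\lambda(p)^2}{\gamma^2}\Big\}\le C
\qquad\text{and}\qquad
\sum_{\substack{p^k\le x^c\\ |g_\lambda(p^k)|>C\gamma}}\frac1{p^k}\le C\e.
\end{equation}
\end{thm}

\begin{cor}\label{cor:conc}
For each $\theta>2/3$ there is $c'_\theta>0$ with the following property. Let $g:\mb N\to\mb R$ be additive, with $\sum_p\min\{1,g_\lambda(p)^2\}/p=\infty$ for every $\lambda$, and let $K\ge 0$. If $x$ is large and $x^\theta\le h\le x$, then $g(n)<g(n-1)-K$ for at least $c'_\theta h$ integers $n\in(x,x+h]$.
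\end{cor}

Two difficulties arise in a short interval $I=(x,x+h]$. First, the exceptional sets in \cite{MR} and \cite{Man} may contain all of $I$, and the recent results on binary correlations \cite{OAI} also concern long averages. Second, a prime $p>h$ divides at most one element of $I$. The value of $g$ can therefore be prescribed freely at every $n\in I$ with such a prime factor.

We transfer the problem to a long interval at a smaller scale. If $g$ rarely decreases on $I$, then by telescoping every bounded monotone function of $g$ has small total variation. Telescoping is used in this way in \cite{Man}, and composition with a bounded monotone function is the ``clipping'' device in the proof of (a) described in \cite{Man2}. We show that a function of small variation is almost orthogonal to divisor sums (Proposition \ref{prop:transfer}). For most $r$, the values $g(r)+g(m)$, with $rm\in I$ and $m$ free of small primes, are then distributed like the values of $g$ on $I$. This is a distributional relative of Elliott's large sieve method for gaps \cite{Ell}.

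When $r$ is somewhat larger than $x/h$, neighbouring $r$ have nearly the same cofactors $m$. So $g$ is nearly constant on typical short intervals at this scale, and here the Matom\"aki--Radziwi\l\l{} theorem applies. The orthogonality holds without loss for $r$ a little below $h^{1/2}$. The condition $x/h<h^{1/2}$ explains the exponent $2/3$.

\section{Auxiliary Lemmas}\label{sec:aux}
In Sections \ref{sec:aux}--\ref{sec:main} we fix $0<\delta\le1/100$, take $x$ large, and assume that
\begin{equation}\label{eq:range}
x^{1/2+\delta}\le h\le x^{3/4}.
\end{equation}
Put $\kappa:=\delta/10$, $Y:=\lceil x^\kappa\rceil$, $I:=(x,x+h]$ and $I/r:=(x/r,(x+h)/r]$. A \emph{block} is an interval $(jY,(j+1)Y]$ with $j\in\mb N$. For an interval $J$, the number of integers in $J$ is denoted $|J|$. Implied constants may depend on $\delta$ unless they are called absolute. Terms $o(1)$ are uniform in $h$ and in the functions and sets that occur.

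For multiplicative functions bounded by $1$, let
$$
\mb D(f_1,f_2;X)^2:=\sum_{p\le X}\frac{1-\mathrm{Re}\,f_1(p)\overline{f_2(p)}}p.
$$
We use the triangle inequality for $\mb D$ freely, together with the following known results.

\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}[(a)]
\item \textup{(\cite[Thm.~1]{MR})} Let $f:\mb N\to[-1,1]$ be multiplicative, and let $H\to\infty$ with $H\le X$. For all $y\in[X,2X]$ outside a set of measure $o(X)$, the averages of $f$ over $[y,y+H]$ and $(X,2X]$ differ by $o(1)$.
\item \textup{(\cite[Thm.~A.1]{MRT})} There is an absolute constant $M$ such that, if $f$ is multiplicative, $|f|\le1$, $M\le H\le X$ and
$$
\int_X^{2X}\Big|\sum_{y\le n\le y+H}f(n)\Big|\,dy\ge \frac{HX}3,
$$
then $\mb D(f,n^{i\tau};X)\le M$ for some $|\tau|\le X$.
\item \textup{(\cite[Cor.~3]{GS})} If $f:\mb N\to[0,1]$ is multiplicative, its averages over $[1,X]$ and $[1,2X]$ differ by $o(1)$ as $X\to\infty$.
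\item \textup{(\cite{ErRu})} If $\mc P$ is a set of primes with $\sum_{p\in\mc P}1/p\le A$, then $\gg_AX$ integers up to $X$ have no prime factor in $\mc P$.
\item \textup{(Fundamental lemma, \cite[Lem.~6.8]{FI})} Let $s\ge20$ and $z\ge2$. From an interval of length $\ell$, remove $\varrho(p)\le\min\{2,p-1\}$ residue classes modulo each $p\le z$. The number of integers left is
$$
(1+O(e^{-s}))\,\ell\prod_{p\le z}(1-\varrho(p)/p)+O(z^s\log z^s).
$$
Also, there are weights $|w_d|\le1$, supported on $d\le z^s$, such that $\sum_{d|m}w_d$ majorizes the indicator of the integers with no prime factor $\le z$, and $\sum_d w_d/d=(1+O(e^{-s}))\prod_{p\le z}(1-1/p)$. The implied constants are absolute.
\end{enumerate}
\end{thm}

The first lemma combines part (b) with a linearization argument in the style of Ruzsa \cite{RuzC}.

\begin{lem}\label{lem:local}
There is an absolute constant $C_0$ with the following property. Let $g:\mb N\to\mb R$ be additive, let $b>0$ and $X\ge Y$, and let $\mc E\subset\mb N$ satisfy $|\mc E\cap[X,3X]|\le X/100$. Suppose that $|g(r)-g(r')|\le b$ whenever $r,r'\in[X,3X]\setminus\mc E$ and $|r-r'|\le Y$. Then for some $\lambda\in\mb R$,
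$$
\sum_{p\le X}\frac1p\min\Big\{1,\frac{g_\lambda(p)^2}{b^2}\Big\}\le C_0.
$$
\end{lem}
\begin{proof}
Rescale so that $b=1$, and let $0\le t\le1$. Since $\cos1>1/2$, for $X\le y\le2X$ we have
$$
\Big|\sum_{y\le n\le y+Y}e^{itg(n)}\Big|\ge \frac Y2-2|\mc E\cap[y,y+Y]|.
$$
The right side has mean at least $Y/2-Y/50$. Theorem \ref{thm:known}(b) gives $\tau(t)\in[-X,X]$ with $\mb D(e^{itg},n^{i\tau(t)};X)\le M$.

For $|\tau|\le3X$ we have the standard estimates
\begin{gather*}
\mb D(1,n^{i\tau};X)^2=\log\log X-\log|\zeta(1+1/\log X+i\tau)|+O(1),\\
\zeta(1+1/\log X+i\tau)\ll|\tau|^{-1}+(\log X)^{2/3}.
\end{gather*}
Thus $\mb D(1,n^{i\tau};X)\le3M$ forces $|\tau|\le\nu:=M'/\log X$, with $M'$ absolute. By the triangle inequality,
$$
|\tau(t+t')-\tau(t)-\tau(t')|\le\nu\qquad(t,t'\ge0,\ t+t'\le1).
$$
Put $\lambda:=\tau(1)$, $\phi(t):=\tau(t)-\lambda t$ and $m:=\sup|\phi|<\infty$. For $t\le1/2$, doubling gives $|\phi(t)|\le(m+\nu)/2$. For $t\ge1/2$ we have $|\phi(t)|\le|\phi(1-t)|+\nu$. Hence $m\le3\nu$, and so $\mb D(e^{itg_\lambda},1;X)^2\ll1$ for all $t\in[0,1]$. Now integrate over $t$, using $\int_0^1(1-\cos ty)\,dt\gg\min\{1,y^2\}$.
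\end{proof}

\begin{lem}\label{lem:sift}
For each $A\ge1$ there is $c_1=c_1(A,\delta)\in(0,1)$ with the following property. Let $\mc P$ be a set of primes with $\sum_{p\in\mc P}1/p\le A$, and let $\mc S$ be the set of squarefree integers with no prime factor in $\mc P$. Then:
\begin{enumerate}[(a)]
\item $|\mc S\cap(X,2X]|\ge c_1X$ for all $X\ge x^{1/5}$;
\item the union $\mc U$ of the blocks with fewer than $c_1Y$ elements of $\mc S$ satisfies $\sum_{m\in\mc U\cap(x^{1/5},x]}1/m=o(\log x)$;
\item $|\mc S\cap I|\ge c_1h$.
\end{enumerate}
\end{lem}
\begin{proof}
Constants may depend on $A$. Each assertion survives when $c_1$ is decreased, so we may use a different constant in each part.

(a) An integer with no prime factor in $\mc P$ has the form $d^2m$ with $m\in\mc S$. For any $D\in\mb N$, there are therefore at most $D|\mc S\cap[1,X]|+X/D$ such integers up to $X$. Taking $D$ to be a large constant, Theorem \ref{thm:known}(d) gives $|\mc S\cap[1,X]|\gg X$. By Theorem \ref{thm:known}(c), $|\mc S\cap(X,2X]|\ge c_0X$ for some $c_0>0$.

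(b) Take $c_1=c_0/4$. If $y$ is in the first half of a block of $\mc U$, then $[y,y+Y/2]$ contains fewer than $(c_0/2)(Y/2)$ elements of $\mc S$. Theorem \ref{thm:known}(a) shows that $|\mc U\cap(X,2X]|=o(X)$ for $X\ge x^{1/5}$. Now sum over dyadic ranges.

(c) Keep the set $\mc U$ from (b). Consider the disjoint intervals $(w,w^2]$ with $w=x^{\kappa/2^j}$ and $1\le j\le\lceil10A\rceil$. In one of them, the primes of $\mc P$ have reciprocal sum at most $1/10$. The set $\mc W$ of its other primes then has reciprocal sum at least $1/2$. Let $\mc D$ be the set of squarefree $d\in(x^{1/2},x^{1/2+\kappa}]$ composed of primes from $\mc W$.

Draw primes from $\mc W$ independently, with probabilities proportional to $1/p$, until their product exceeds $x^{1/2}$. This takes at most $k=O(1)$ draws, and the product lies in $\mc D$ with probability $1-o(1)$. A given $d\in\mc D$ occurs with probability at most $k!\,2^k/d$. Hence $\sum_{d\in\mc D}1/d\gg1$.

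For $d\in\mc D$ we have $h/d\ge x^{9\kappa}$, so
$$
|\mc S\cap(I/d)|\ge\frac{c_0}4\Big(\frac h{2d}-|\mc U\cap(I/d)|\Big).
$$
For $m\le2x^{1/2}$ the interval $I/m$ has length at least $w^2$, so the sieve gives $|\mc D\cap(I/m)|\ll h/(m\log w)$. By (b),
$$
\sum_{d\in\mc D}|\mc U\cap(I/d)|\ll\sum_{m\in\mc U\cap(x^{1/5},2x^{1/2}]}\frac h{m\log w}=o(h).
$$
Thus there are $\gg h$ pairs $(d,m)\in\mc D\times\mc S$ with $dm\in I$. Each product arises from $O(1)$ pairs. It belongs to $\mc S$ unless it is divisible by the square of a prime in $\mc W$, which excludes only $O(h/w+w^2)=o(h)$ integers.
\end{proof}

\begin{lem}\label{lem:TK}
Let $a_p\in[-1,1]$ satisfy $\sum_{p\le x}a_p^2/p\le C_0$. For each interval $J\subset[1,2x]$ with $|J|\ge Y$,
$$
\sum_{n\in J}\Big|\sum_{p\le x}a_p\Big(1_{p|n}-\frac1p\Big)\Big|^2\ll|J|.
$$
\end{lem}
\begin{proof}
The primes $p>Y^{1/2}$ contribute $O(1/\kappa)$ to each inner sum. For the remaining primes, expanding the square gives at most $|J|\sum_p a_p^2/p+O(Y)$.
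\end{proof}

\section{Functions of Small Variation and Divisor Sums}
For a function $G$ on the integers and $H\in\mb N$, write
$$
G_H(n):=\frac1H\sum_{j=1}^HG(n+j),\qquad D_H(t):=\frac1H\sum_{j=1}^He(jt),\qquad e(t):=e^{2\pi it}.
$$
If $\ell$ is the least non-negative residue of $H$ modulo $d$, then Parseval's identity gives
\begin{equation}\label{eq:kernel}
\sum_{a=1}^{d-1}|D_H(a/d)|^2=\frac{\ell(d-\ell)}{H^2}\le\frac dH.
\end{equation}
We denote the Ramanujan sum modulo $d$ by $\mathrm c_d(n)$.

\begin{lem}\label{lem:var}
Let $G:\mb Z\to\mb R$ depend only on $(n,N)$, and let $\E$ denote the average over $n$ modulo $N$. Put $\psi(n):=\prod_{p|(n,N)}\frac{p+1}{p-1}$. Then, with an absolute constant,
$$
\E(G_H-\E G)^2\ll H^{-1}\,\E(\psi G^2).
$$
\end{lem}
\begin{proof}
The sums $\mathrm c_d$ with $d|N$ form an orthogonal basis for the functions of $(n,N)$, and $\E\,\mathrm c_d^2=\varphi(d)$. Write $G=\sum_{d|N}\widehat G(d)\mathrm c_d$. By Parseval's identity and \eqref{eq:kernel},
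$$
\E(G_H-\E G)^2\le\frac1H\sum_{d|N}d\,\widehat G(d)^2=\frac1H\,\E(G\cdot\Phi G),
$$
where $\Phi$ is the operator defined by $\Phi\,\mathrm c_d=(d/\varphi(d))\mathrm c_d$.

By the Chinese remainder theorem, $\Phi$ is the tensor product over $p^k\|N$ of operators $\Phi_p$ acting on functions $F$ of $(n,p^k)$, and
$$
\E(F\cdot\Phi_pF)=\E F^2+\frac{\operatorname{Var}F}{p-1}.
$$
Since $F(n)=F(1)$ whenever $p\nmid n$,
$$
\operatorname{Var}F\le\E(F-F(1))^2\le2\,\E(F^21_{p|n})+\frac2{p-1}\E(F^21_{p\nmid n}).
$$
So, as quadratic forms, $0\le\Phi_p\le(1+2/(p-1)^2)\Psi_p$, where $\Psi_p$ multiplies by $\frac{p+1}{p-1}$ if $p|n$ and by $1$ otherwise. Inequalities between positive semidefinite operators are preserved by tensor products, and $\prod_p(1+2/(p-1)^2)$ converges.
\end{proof}

Let $R_1$ and $R_2$ be the least and greatest multiples of $Y$ in $[x^{1+2\kappa}/h,\,x^{1+3\kappa}/h]$. Put
$$
\mc R:=(R_1,R_2]\cap\mb Z,\qquad \mc L:=\sum_{r\in\mc R}\frac1r\sim\kappa\log x.
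$$
By \eqref{eq:range},
\begin{equation}\label{eq:sizes}
R_1\ge x^{1/4},\qquad h/R_2\ge x^{17\kappa},\qquad Y/R_1\le2x^{-\kappa}h/x,\qquad h^*\ge x^{30\kappa}.
\end{equation}
Given a large constant $s$, set $z:=x^{\kappa/s}$ and $V:=\prod_{p\le z}(1-1/p)$, so that $V\mc L\asymp s$. For $r\in\mc R$, let $\mc M_r$ be the set of integers in $I/r$ with no prime factor $\le z$. By the fundamental lemma,
\begin{equation}\label{eq:Mr}
|\mc M_r|=(1+O(e^{-s}))\frac{Vh}r\ge\frac{Vh}{2r}.
\end{equation}
For $u:I\cap\mb Z\to[0,1]$, define
$$
\bar u:=\frac1h\sum_{n\in I}u(n),\qquad u_r:=\frac1{|\mc M_r|}\sum_{m\in\mc M_r}u(rm),\qquad T(u):=\sum_{x<n<x+h}|u(n+1)-u(n)|.
$$
Call $\mc Q$ \emph{admissible} if it is either $\{1\}$ or a non-empty set of prime powers up to $x^{\kappa/10}$, and if $\sigma:=\sum_{q\in\mc Q}1/q\le1$. Note that $\sigma\ge x^{-\kappa/10}$. Write $\omega_{\mc Q}(n):=\sum_{q\in\mc Q}1_{q|n}$.

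\begin{prop}\label{prop:transfer}
For each $\xi>0$ there are $s$ and $c_2\in(0,1)$, depending only on $\xi$ and $\delta$, with the following property. If $\mc Q$ is admissible and $u:I\cap\mb Z\to[0,1]$ satisfies $T(u)\le c_2\sigma h^*$, then
$$
\sum_{r\in\mc R}\frac{\omega_{\mc Q}(r)}r\,|u_r-\bar u|\le\xi\sigma\mc L.
$$
\end{prop}
\begin{proof}
Implied constants without a subscript are absolute in this proof. Let $\chi_r(n)$ be the indicator of the event that $r|n$ and $n/r$ has no prime factor $\le z$. Put $v:=u-\bar u$ and
$$
G:=\frac1{V\mc L}\sum_{r\in\mc R}\omega_{\mc Q}(r)\operatorname{sgn}(u_r-\bar u)\chi_r,\qquad
G^+:=\frac1{V\mc L}\sum_{r\in\mc R}\omega_{\mc Q}(r)\chi_r.
$$
By \eqref{eq:Mr}, it suffices to show that
\begin{equation}\label{eq:goal}
\frac1h\sum_{n\in I}v(n)G(n)\le\frac{\xi\sigma}2.
\end{equation}
We will use the bound $\sum_{r\in\mc R}\omega_{\mc Q}(r)/r\le2\sigma\mc L$.

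We begin with a general inequality. Let $1\le H\le hx^{-\kappa}$, put $I':=[x,x+h-H]$, and write $\|F\|^2:=h^{-1}\sum_{n\in I'}F(n)^2$. Suppose that $|F|\le F^+\le x^{o(1)}$ on $I$ and that $|\mu|\le x^{o(1)}$. Then
\begin{equation}\label{eq:shift}
\frac1h\Big|\sum_{n\in I}v(n)F(n)\Big|\le\|F_H-\mu\|+\|F^+_H\|\Big(\frac{HT(u)}h\Big)^{1/2}+o(\sigma).
\end{equation}
Indeed, up to an error $Hx^{o(1)}$, the sum equals $H^{-1}\sum_{n\in I'}\sum_{j=1}^Hv(n+j)F(n+j)$. Replacing $v(n+j)$ by $v(n+1)$ costs at most $\sum_{n\in I'}F_H^+(n)W(n)$, where
$$
W(n):=\max_{1\le j\le H}|u(n+j)-u(n+1)|,\qquad \sum_{n\in I'}W(n)^2\le\sum_{n\in I'}W(n)\le HT(u).
$$
What remains is $\sum_{n\in I'}v(n+1)F_H(n)$, and $|\sum_{n\in I'}v(n+1)|\le H$. Two applications of the Cauchy--Schwarz inequality give \eqref{eq:shift}.

\medskip
\noindent\emph{Case 1: $h^3\ge x^{2+9\kappa}$.} Let $N:=\operatorname{lcm}(1,\dots,R_2)\prod_{p\le z}p$. Both $G$ and $G^+$ are functions of $(n,N)$, and $|\E G|\le\E G^+\le2\sigma$.

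If $\chi_r(n)=1$, then $n$ determines the exponent in $r$ of each prime $p\le z$. Writing $\nu_p$ for the exponent of $p$ in $(n,N)$, we deduce that
$$
G^+(n)\ll\omega_{\mc Q}(n)\prod_{z<p\le R_2}(1+\nu_p).
$$
The $\nu_p$ are independent under $\E$. For $q,q'\in\mc Q$, consider the mean of $1_{[q,q']|n}\,\psi\prod_{z<p\le R_2}(1+\nu_p)^2$. A prime $p\nmid qq'$ contributes a factor $1+O(p^{-2})$ if $p\le z$, and $1+O(p^{-1})$ if $z<p\le R_2$. There are at most two prime powers $p^k\|[q,q']$. Each contributes $O_s(p^{-k})$, since $k\le s$ when $p>z$. Therefore
$$
\E\big(\psi\,(G^+)^2\big)\ll_{s,\delta}\sum_{q,q'\in\mc Q}\frac1{[q,q']}\le\sigma^2+4\sigma\le5\sigma.
$$
Take $H:=\lceil H_0/\sigma\rceil$, with $H_0=H_0(s,\delta)$ large. By Lemma \ref{lem:var}, both $G_H$ and $G_H^+$ have variance at most $e^{-s}\sigma^2$. In particular, $\E(G_H^+)^2\le5\sigma^2$.

To pass to $I'$, we claim that for all $r,r'\in\mc R$ and $1\le j,j'\le H$,
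\begin{equation}\label{eq:pairs}
\frac1{|I'|}\sum_{n\in I'}\chi_r(n+j)\chi_{r'}(n+j')=(1+O(e^{-s}))\,\E\,\chi_r(n+j)\chi_{r'}(n+j').
\end{equation}
If the conditions $r|n+j$ and $r'|n+j'$ are incompatible, both sides vanish. Otherwise they give $n=n_0+[r,r']t$, where $t$ runs over an interval of length at least $h/(2R_2^2)\ge x^{3\kappa}/2$. The two cofactors are linear polynomials in $t$. If some prime $p\le z$ excludes every class of $t$, both sides again vanish. If not, each $p\le z$ excludes at most $\min\{2,p-1\}$ classes, and the density of the surviving $t$ is $\gg(\log x)^{-2}$. As $z^s=x^\kappa$, Theorem \ref{thm:known}(e) gives \eqref{eq:pairs}.

The case $r=r'$, $j=j'$ of \eqref{eq:pairs} covers first moments. Expanding the squares, we find that $\|G_H^+\|\ll\sigma$ and
$$
\|G_H-\E G\|^2\le\E(G_H-\E G)^2+O\big(e^{-s}\E(G_H^+)^2\big)\ll e^{-s}\sigma^2.
$$
Also $HT(u)/h\le2H_0c_2$. By \eqref{eq:shift}, the left side of \eqref{eq:goal} is
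$$
\ll\big(e^{-s/2}+(H_0c_2)^{1/2}+o(1)\big)\sigma.
$$
This suffices if we choose $s$ large and then $c_2$ small.

\medskip
\noindent\emph{Case 2: $h^3<x^{2+9\kappa}$.} Define $F$ in the same way as $G$, but with $\chi_r(n)$ replaced by its majorant $\sum_{d:\,rd|n}w_d$ from Theorem \ref{thm:known}(e). By \eqref{eq:sizes} and \eqref{eq:Mr}, the excess of this majorant sums to $O(e^{-s}Vh/r)$ over $I$. Hence
$$
\sum_{n\in I}|F(n)-G(n)|\ll e^{-s}\sigma h.
$$
We have $F(n)=\sum_{d|n}a_d$, where $|a_d|\le x^{o(1)}$ and $a_d=0$ for $d>Q:=x^{1+4\kappa}/h$. Thus $F=\sum_{k\le Q}\widehat F(k)\mathrm c_k$, with $\widehat F(k)=\sum_{k|d}a_d/d\ll x^{o(1)}/k$.

Take $H:=\lceil x^{2+19\kappa/2}/h^3\rceil$, so that $x^{\kappa/2}\le H\le hx^{-\kappa}$. The dual form of the large sieve inequality and \eqref{eq:kernel} give
$$
\|F_H-\widehat F(1)\|^2\le\frac{h+Q^2}h\sum_{1<k\le Q}\frac{k\widehat F(k)^2}H\le x^{-\kappa/2+o(1)}.
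$$
Since $T(u)\le h^4x^{-2-10\kappa}$, we also have $HT(u)/h\le2x^{-\kappa/2}$. With $F^+=|F|$, the right side of \eqref{eq:shift} is at most $x^{-\kappa/4+o(1)}+o(\sigma)=o(\sigma)$. So \eqref{eq:goal} again holds when $s$ is large.
\end{proof}

\section{Rigidity on a Single Interval: Proof of Theorem \ref{thm:main}}\label{sec:main}
Decreasing $\delta$ cannot increase $\e$, so we may assume that $\delta\le1/100$. If $h>x^{3/4}$, split $I$ into intervals with lengths between $x^{3/4}/3$ and $x^{3/4}$. For $I$ and for each piece, $h^*$ is the length. Some piece therefore has a value of $\e$ no larger than that of $I$, and the conclusion for that piece implies the conclusion for $I$. Thus we may assume \eqref{eq:range}.

We fix the constants in the following order. Let $c_1$ be given by Lemma \ref{lem:sift} with $A=C_0+3$. By Chebyshev's inequality, choose an integer $B=B(\delta)$ such that the inner sum in Lemma \ref{lem:TK} exceeds $B/3$ in modulus for at most $c_1|J|/2$ integers $n\in J$. Put
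$$
\eta:=\frac{c_1}{4B+2},\qquad\rho:=\frac{c_1^2}{1000},\qquad\xi:=\frac{\eta\rho}8.
$$
Take $s$ and $c_2$ from Proposition \ref{prop:transfer}, and let $c:=\min\{c_2/8,\kappa/10\}$.

\subsection{Passing to a smaller scale}
Let $b$ be the least number with $b\ge\beta$ such that some interval $[t_0,t_0+b]$ contains $g(n)$ for at least $\eta h$ integers $n\in I$. With $\phi(t):=\max\{0,\min\{1,t\}\}$, define
$$
u^-(n):=\phi\Big(\frac{t_0-g(n)}b\Big),\qquad u^+(n):=\phi\Big(\frac{t_0+2b-g(n)}b\Big).
$$
Then $u^+-u^-\ge0$, and $u^+(n)-u^-(n)=1$ when $g(n)\in[t_0,t_0+b]$. Hence
\begin{equation}\label{eq:sep}
\bar u^+-\bar u^-\ge\eta.
\end{equation}
The functions $u^\pm$ increase only where $g$ decreases. Since $b\ge\beta$, the increases of each total at most $\e h^*$. By telescoping, $T(u^\pm)\le2\e h^*+1$.

Let $\mc E$ be the set of $r\in\mc R$ with $|u_r^\pm-\bar u^\pm|>\eta/4$ for at least one sign. Admissible sets have $\sigma h^*\to\infty$. So Proposition \ref{prop:transfer} gives
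\begin{equation}\label{eq:E}
\sum_{r\in\mc E}\frac{\omega_{\mc Q}(r)}r\le\rho\sigma\mc L\qquad\text{whenever $\mc Q$ is admissible and }\sigma\ge\frac{4\e}{c_2}.
\end{equation}
As $4\e/c_2\le1/2$, the choice $\mc Q=\{1\}$ shows that $\sum_{r\in\mc E}1/r\le\rho\mc L$.

\begin{lem}\label{lem:close}
If $r,r'\in\mc R\setminus\mc E$ and $|r-r'|\le Y$, then $|g(r)-g(r')|\le3b$.
\end{lem}
\begin{proof}
By \eqref{eq:sizes}, the endpoints of $I/r$ and $I/r'$ differ by $O(x^{-\kappa}h/r)$. The number $rr'$ has $O(1)$ prime factors exceeding $z$, and each divides at most $h/(rz)+1$ integers in $I/r$. In view of \eqref{eq:Mr}, the set
$$
\mc M:=\{m\in\mc M_r\cap\mc M_{r'}:(m,rr')=1\}
$$
makes up a proportion $1-o(1)$ of both $\mc M_r$ and $\mc M_{r'}$.

Suppose that $g(r')>g(r)+3b$. For $m\in\mc M$, additivity gives $g(r'm)>g(rm)+3b$, and so $u^+(r'm)\le u^-(rm)$. Averaging, we get $u^+_{r'}\le u_r^-+o(1)$. Then $\bar u^+\le\bar u^-+\eta/2+o(1)$, which contradicts \eqref{eq:sep}. The lemma follows by symmetry.
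\end{proof}

The interval $(R_1,R_2]$ contains at least $\mc L/2$ disjoint intervals $[X,3X]$ with $X=4^iR_1$. Since $\rho<1/600$, one of them contains at most $X/100$ elements of $\mc E$. Lemmas \ref{lem:close} and \ref{lem:local} now give $\lambda\in\mb R$ with
\begin{equation}\label{eq:lambda}
\sum_{p\le x^{1/4}}\frac1p\min\Big\{1,\frac{g_\lambda(p)^2}{(3b)^2}\Big\}\le C_0.
\end{equation}

\subsection{Bounding the scale $b$}
Let $\mc P$ consist of the primes $p\le2x$ for which $p>x^{1/4}$ or $|g_\lambda(p)|>3b$. By \eqref{eq:lambda}, $\sum_{p\in\mc P}1/p\le C_0+2$. Let $\mc S$ and $\mc U$ be as in Lemma \ref{lem:sift}. Call $n$ \emph{typical} if
$$
|g_\lambda(n)-\mu|\le Bb,\qquad\text{where }\ \mu:=\sum_{p\le x,\ p\notin\mc P}\frac{g_\lambda(p)}p.
$$
Apply Lemma \ref{lem:TK} with $a_p=1_{p\notin\mc P}\,g_\lambda(p)/(3b)$. By the choice of $B$, for every interval $J\subset[1,2x]$ with $|J|\ge Y$,
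\begin{equation}\label{eq:typ}
\text{all but at most $c_1|J|/2$ elements of $\mc S\cap J$ are typical.}
\end{equation}
By Lemma \ref{lem:sift}(c), at least $c_1h/2=(2B+1)\eta h$ integers in $I$ are typical. The values of $g$ at these integers lie in an interval of length $2Bb+|\lambda|x^{-1/4}$.

Suppose that $b>\gamma$. Then $b>\beta$, and this interval is covered by $2B+1$ closed intervals of a common length in $[\beta,b)$. One of them contains $g(n)$ for at least $\eta h$ integers $n\in I$, contrary to the minimality of $b$. Therefore $b\le\gamma$. The first bound in \eqref{eq:main} now follows from \eqref{eq:lambda} and Mertens' theorem.

\subsection{The exceptional prime powers}
Let $\mc N$ be the union of the blocks in $\mc R$ that contain no typical integer outside $\mc E$. By \eqref{eq:typ}, each block of $\mc N\setminus\mc U$ contains at least $c_1Y/2$ elements of $\mc E$. The weight $1/r$ varies by a factor of at most $2$ on a block, so Lemma \ref{lem:sift}(b) gives
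$$
\sum_{r\in\mc N}\frac1r\le\Big(\frac{4\rho}{c_1}+o(1)\Big)\mc L.
$$
For $q\le Y$, a block contains at most $2Y/q$ multiples of $q$. Hence
\begin{equation}\label{eq:N}
\sum_{r\in\mc N,\ q|r}\frac1r\le\frac4q\sum_{r\in\mc N}\frac1r\le\frac{c_1\mc L}{8q}.
\end{equation}
If $r\in\mc R\setminus(\mc E\cup\mc N)$, compare $r$ with a typical integer outside $\mc E$ in the same block. Lemma \ref{lem:close} and \eqref{eq:sizes} give
\begin{equation}\label{eq:good}
|g_\lambda(r)-\mu|\le(B+3)b+|\lambda|Y/R_1\le(B+4)\gamma.
\end{equation}

Call a prime power $q=p^k\le x^{\kappa/10}$ \emph{bad} if $|g_\lambda(q)|>(2B+4)\gamma$. Fix a bad $q$. By Lemma \ref{lem:sift}(a) for $\mc P\cup\{p\}$ and by \eqref{eq:typ}, each interval $(X,2X]\subset(R_1/q,R_2/q]$ contains at least $c_1X/2-1$ typical integers coprime to $p$. There are $\mc L/\log2+O(1)$ disjoint such intervals, so these integers $n$ have reciprocal sum at least $c_1\mc L/4$.

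For each such $n$ we have $|g_\lambda(qn)-\mu|>(B+4)\gamma$, and so $qn\in\mc E\cup\mc N$ by \eqref{eq:good}. Subtracting \eqref{eq:N}, we obtain
$$
\sum_{r\in\mc E,\ q|r}\frac1r\ge\frac{c_1\mc L}{8q}>\frac{\rho\mc L}q.
$$
Comparison with \eqref{eq:E} shows that every admissible set of bad prime powers has $\sigma<4\e/c_2\le1/2$. Adjoining one prime power increases $\sigma$ by at most $1/2$. By induction, the set of all bad prime powers is empty or admissible, and its reciprocal sum is at most $4\e/c_2$. This proves the second bound in \eqref{eq:main}. \qed

\section{Applications to Erd\H{o}s' Conjectures}
Let $c$ and $C$ be as in Theorem \ref{thm:main}, and put $c_\delta:=\min\{c,1/(3C)\}$. When $\e\le c_\delta$, the second sum in \eqref{eq:main} is at most $1/3$, so it cannot include $p^k=2$. Thus
\begin{equation}\label{eq:two}
|g(2)-\lambda\log2|\le C(\beta+|\lambda|x^{-1/4}).
\end{equation}

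\begin{proof}[Proof of Theorem \ref{thm:mono}]
We may assume that $\Delta(g)>0$. Suppose that the bound fails for pairs $(x_j,h_j)$ with $x_j\to\infty$. Apply Theorem \ref{thm:main} with $\beta_j=1/x_j$, noting that $\e_j\le c_\delta\Delta(g)$. By \eqref{eq:two}, $\lambda_j\to\lambda:=g(2)/\log2$, and so $\gamma_j\to0$. Every fixed $p^k$ with $g_\lambda(p^k)\ne0$ therefore occurs in the second sum in \eqref{eq:main} for all large $j$. Hence
$$
\Delta(g)\le\sum_{g_\lambda(p^k)\ne0}\frac1{p^k}\le Cc_\delta\Delta(g)\le\frac{\Delta(g)}3,
$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conc}]
Take $\delta:=\theta-2/3$, so that $h^*=h$, and put $c'_\theta:=c_\delta/2$. Suppose that the conclusion fails for pairs $(x_j,h_j)$ with $x_j\to\infty$. With $\beta:=(K+1)/c'_\theta$ we have $\e_j\le c_\delta$. By \eqref{eq:two} the $\lambda_j$ are bounded, so along a subsequence $\lambda_j\to\lambda$ and $\gamma_j\to\beta$. Fatou's lemma and \eqref{eq:main} give $\sum_p\min\{1,g_\lambda(p)^2/\beta^2\}/p\le C$, contrary to the hypothesis.
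\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
By Corollary \ref{cor:conc}, there is $\lambda$ such that $f:=g_\lambda$ satisfies
$$
t(y):=\frac1y+\sum_{p>y}\frac{\min\{1,f(p)^2\}}p\longrightarrow0\qquad(y\to\infty).
$$
Since $\log n-\log(n-1)\to0$, the hypothesis also holds for $f$. We claim that
\begin{equation}\label{eq:ab}
f(a)-f(b)\ge-K\qquad\text{whenever $(a,b)=1$ and $ab$ is even.}
\end{equation}
By symmetry, this bounds $|f(a)-f(b)|$ by $K$. For even $n$, the pair $(n,1)$ gives $|f(n)|\le K$. For odd $n$, the pairs $(2n,1)$ and $(n,2)$ give $|f(n)\pm f(2)|\le K$, and again $|f(n)|\le K$. So it suffices to prove \eqref{eq:ab}.

As in the finite concentration case of \cite{Man2}, we control the small primes by passing to a progression. Fix $\eta>0$, $\alpha\in(2/3,\theta)$ and a large $y>ab$, and let $W:=ab\prod_{p\le y}p$. Since $ab$ is even, there is a residue class modulo $W$ on which $n/a$ and $(n-1)/b$ are integers with no prime factor $\le y$. Write $(x,h)=(x_j,h_j)$, and let $\mc A$ be the part of this class in $(x,x+h]$. Then $|\mc A|\sim h/W$.

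We handle the largest primes by Chebyshev's method. For $i\in\{0,1\}$,
$$
\sum_{n\in\mc A}\ \sum_{\substack{p|n-i\\ y<p\le x^\alpha}}\log p=\sum_{y<p\le x^\alpha}\Big(\frac{|\mc A|}p+O(1)\Big)\log p=(\alpha+o(1))|\mc A|\log x.
$$
As $n\le2x$, the proportion of $n\in\mc A$ for which $n-i$ has a prime factor above $x^\alpha$ is at most $(1-\alpha)/\alpha+o(1)$. So $n(n-1)$ has no such factor for a proportion at least $3-2/\alpha-o(1)$ of $\mc A$. The constant $3-2/\alpha$ is positive and independent of $y$.

From these $n$, discard those for which $n(n-1)$ is divisible by the square of a prime $p>y$, or by a prime $p\in(y,x^\alpha]$ with $|f(p)|>1$. This removes $O(t(y)|\mc A|+x^\alpha)$ integers. The rest satisfy
$$
f(n)-f(n-1)=f(a)-f(b)+\sum_{\substack{y<p\le x^\alpha\\ |f(p)|\le1}}f(p)\big(1_{p|n}-1_{p|n-1}\big).
$$
Split the last sum as $S_1(n)+S_2(n)$, according as $p\le x^{1/4}$ or $p>x^{1/4}$. Expanding the square for $S_1$, and using the Cauchy--Schwarz inequality and Mertens' theorem for $S_2$, we get
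$$
\sum_{n\in\mc A}S_1(n)^2\ll t(y)|\mc A|+x^{1/2},\qquad
\sum_{n\in\mc A}|S_2(n)|\ll t(x^{1/4})^{1/2}|\mc A|+x^\alpha=o(|\mc A|).
$$
Choose $y$ large in terms of $\eta$ and $\alpha$. For all large $j$, a proportion of $(x_j,x_j+h_j]$ that is bounded away from zero then satisfies
$$
f(n)-f(n-1)\le f(a)-f(b)+\eta.
$$
The hypothesis forces $f(a)-f(b)+\eta\ge-K$. Letting $\eta\to0$ proves \eqref{eq:ab}.
\end{proof}

\end{document}
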